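\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\rim}{\operatorname{rim}}

\title{Columnar order in random packings of sliding disks\\ on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider hard disks of diameter $D$ centered on $\Z^2$, at high fugacity. Mazel, Stuhl and Suhov proved that there are multiple Gibbs measures unless $D$ is one of finitely many \emph{sliding} diameters, at which the densest packings are infinitely degenerate. Among these only $D=2$ has been settled, by Hadas and Peled. We prove their conjecture that columnar order holds in all $34$ sliding cases with $D^2>20$. The model therefore has a phase transition for every $D>\sqrt{20}$. Unlike at $D=2$, the rows of disks interact strongly: as the fugacity grows, the offsets between successive rows converge to the discrete sine process.

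The proof uses neither reflection positivity nor a cluster expansion. It compares ordered regions with the true free energy by means of an entropy inequality.
\end{abstract}

\section{Introduction}

This paper concerns hard disks on $\Z^2$ at the diameters for which rows of disks can slide in the densest packings. For all such diameters above $\sqrt{20}$ we show that every periodic Gibbs measure has columnar order at high fugacity, and we identify the limiting statistics of the rows.

\subsection{The model}

Fix $D>1$ with $D^2$ a sum of two squares. A \textbf{configuration} is a set $\omega\subset\Z^2$ whose points, called \textbf{particles}, are at mutual distance at least $D$. A probability measure on configurations is a \textbf{Gibbs measure} at \textbf{fugacity} $\lambda$ if, for each finite $V$, its conditional probabilities given $\omega\setminus V$ are proportional to $\lambda^{|\omega\cap V|}$. It is \textbf{periodic} if it is invariant under a subgroup of $\Z^2$ of finite index.

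\subsection{Discussion and results}

The Gibbs measure is unique for small $\lambda$ \cite{Dob}. For large $\lambda$ the starting point is the work of Mazel--Stuhl--Suhov \cite{MSS}. An \textbf{M-triangle} is a triangle of least area among those with vertices in $\Z^2$, sides at least $D$ and no obtuse angle. We write $S/2$ for this area. The densest periodic packings come from triangulations of the plane by M-triangles.

A \textbf{sliding base} is a common side of two M-triangles lying on the same side of it, and $D$ is a \textbf{sliding diameter} if one exists. At every other diameter there are multiple Gibbs measures for large $\lambda$ \cite{MSS}. The sliding diameters were determined, with computer assistance, in \cite{MSS,Kra}. They are $D^2=4,8,9,18,20$ and the $34$ cases of Table~\ref{tab}.\footnote{The triangles tabulated for $22784$ and $29890$ remain admissible at the next attainable values, $22786$ and $29896$. We regard these as included in the same entries; all the proofs apply to them.}

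It was initially conjectured that sliding leads to uniqueness. Hadas and Peled \cite{HP} disproved this for $D=2$, the $2\times2$ hard-square model. In \cite[Section 10.4]{HP} they conjectured that for the sliding diameters with $D^2>20$ the M-triangles of a typical configuration form a unique infinite component whose sliding bases are parallel. We prove this conjecture.

\begin{table}[t]
\centering\small
\begin{tabular}{rrrr|rrrr|rrrr}
\multicolumn{8}{c|}{$\ee=(1,0)$}&\multicolumn{4}{c}{$\ee=(1,1)$}\\
$D^2$&$m$&$n$&$S'$&$D^2$&$m$&$n$&$S'$&$D^2$&$m$&$n$&$S'$\\\hline
45&7&6&45&2792&53&46&2470&29&4&7&30\\
80&9&8&77&3709&61&53&3300&72&6&11&72\\
106&11&9&104&4453&67&58&3936&90&7&12&90\\
121&11&10&112&4756&69&60&4165&160&9&16&156\\
157&13&11&144&6865&83&72&6018&281&12&21&255\\
218&15&13&198&11449&107&93&9956&392&14&25&360\\
521&23&20&476&12740&113&98&11120&1042&23&40&957\\
698&27&23&627&13225&115&100&11562&1325&26&45&1184\\
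821&29&25&735&22784&151&131&19795&1565&28&49&1400\\
1348&37&32&1196&29890&173&150&26076&3034&39&68&2688\\
1517&39&34&1344&37970&195&169&32982&15488&88&153&13500\\
2005&45&39&1760&&&&&&&&
\end{tabular}
\caption{The sliding diameters with $D^2>20$ and their parameters $\ee,m,n$. The number $S'$ is used only in Lemma~\ref{lem:bases}.}\label{tab}
\end{table}

Let $\ee,m,n$ be as in the table. Use the area-preserving coordinates
\[
X(x)=\langle x,\ee\rangle/|\ee|^2,\qquad Y(x)=\det(\ee,x).
\]
A \textbf{row system} $\ell$ is a family of lines $\{Y\equiv y \bmod n\}$ with $y\in\Z$, or the rotation of such a family by $90^\circ$. In the latter case we rotate $\ee,X,Y$ as well. There are $2n$ row systems, and their lines are called \textbf{rows}.

An \textbf{$\ell$-triangle} is a lattice triangle with base $m\ee$ on a row of $\ell$ and apex on an adjacent row, displaced in $X$ by $\pm\frac12$ from the midpoint of the base. Its \textbf{offset} is the sign of this displacement if the apex has the larger $Y$, and the opposite sign otherwise. These are exactly the M-triangles with a sliding base, and $S=mn$ (Lemma~\ref{lem:bases}).

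The \textbf{triangles of $\omega$} are the M-triangles with vertices in $\omega$. Two of them are adjacent if they share a side. We call $\omega$ \textbf{$\ell$-ordered} if its triangles have exactly one infinite component and this component consists of $\ell$-triangles. A measure is $\ell$-ordered if its samples are so almost surely.

\begin{thm}\label{thm:main}
Let $D$ be a sliding diameter with $D^2>20$. There is $\lambda_0$ such that the following hold for all $\lambda>\lambda_0$.
\begin{enumerate}
\item \emph{Columnar order:} For each row system $\ell$ there is an $\ell$-ordered Gibbs measure, invariant under all translations preserving $\ell$. These $2n$ measures are mutually singular.
\item \emph{Decomposition:} Every periodic Gibbs measure is a convex combination of periodic Gibbs measures, each of which is $\ell$-ordered for some $\ell$.
\end{enumerate}
\end{thm}

Thus the rotational symmetry is broken, as is the translational symmetry across the rows. With the non-sliding case \cite{MSS} we obtain:

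\begin{cor}
For every $D>\sqrt{20}$, hard disks of diameter $D$ on $\Z^2$ have multiple Gibbs measures at all sufficiently large fugacities.
\end{cor}

The second theorem describes the ordered measures. A \textbf{strip} is the band between two consecutive rows, with the lower row included. For finite $A\subset\Z$ and a periodic $\ell$-ordered measure, let $p_A$ be the density of the sites $x$ with the following property: if $x$ lies in strip $j$, then the normal to the rows through $x$ crosses the strips $j+i$, $i\in A$, within $\ell$-triangles of $\omega$ of offset $+1$.

\begin{thm}\label{thm:sine}
For $D$ as above, the following hold as $\lambda\to\infty$, uniformly over periodic $\ell$-ordered Gibbs measures.
\begin{enumerate}
\item The fraction of the plane covered by the infinite component tends to $1$.
\item The density of particles is $\frac1S\bigl(1-\frac{1+o(1)}{\pi m}\lambda^{-1/m}\bigr)$.
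\item For each finite $A$, $p_A\to\det[k(i-i')]_{i,i'\in A}$, where $k(r)=\frac{\sin(\pi r/2)}{\pi r}$ and $k(0)=\frac12$.
\end{enumerate}
\end{thm}

In particular, offsets at odd distance $r$ have limiting covariance $-4/(\pi r)^2$. At $D=2$, by contrast, correlations across columns decay exponentially, uniformly in $\lambda$ \cite{HP}.

We do not treat $D^2=8,9,18,20$, and we do not prove that the $\ell$-ordered measure is unique; see Section~\ref{sec:open}.

\subsection{Background and related works}

\textbf{Hard-core models.} Crystalline order at high fugacity is known for large classes of non-sliding particles \cite{JL,HJ,MSS}. The proofs use Pirogov--Sinai theory. That theory extends to infinitely many ground states when local excitations select finitely many of them \cite{BS}, but by Theorem~\ref{thm:sine} no ground state is selected here. The proof of columnar order in \cite{HP} rests on reflection positivity, which is unavailable for larger disks. A columnar phase in a model with attractive forces was recently established in \cite{He}. In the physics literature the sliding diameters were studied by Nath--Rajesh \cite{NR}.

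\textbf{Free fermions.} The description of non-crossing domain walls by free fermions is classical \cite{PT}. The vacancies in our rows interlace as in Boutillier's bead model \cite{Bou}; see also \cite{Joh}. From this theory we need only the diagonalization of the XX chain \cite{LSM}.

\subsection{Proof overview}

Write $\beta=\log\lambda$ and $\eps=\lambda^{-1/m}$.

\textbf{Gaps:} Following the area redistribution of \cite{MSS}, we express the deficit of particles as a nonnegative local energy. We then show that the cheapest defect is a \emph{gap}, one extra step between two particles of a row. It has weight $\eps$ and exchanges two neighboring offsets.

\textbf{The free energy:} A transfer matrix along the rows shows that the free energy $s$ is asymptotic to $\eps/(\pi S)$, and that it is costly for the local average of the offsets to differ from zero. An interface between two row systems costs order $\beta$ per unit length. The errors in these estimates are proportional to the area, so they do not control large contours.

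\textbf{Gluing:} Two configurations with the same row system and nearly balanced offsets can be joined at a cost which is a small multiple of $\beta$ per unit length.

\textbf{A bound without area error:} We add an external field which makes a chosen row system dominant on a torus, and glue an ordered region $V$ into a sample. Shearer's inequality then bounds the partition function of $V$ by $e^{s|V|}$ times the gluing cost. The unknown strength of the field cancels.

\textbf{Contours:} We cut out the large contours, together with enough small ones that the remainder is mostly ordered. The two bounds then show that large contours have exponentially small density. The use of an upper bound valid for every phase, and the separation of large from small contours, follow Zahradn\'ik \cite{Zah}.

\subsection{Reader's guide}

Part I proves Theorem~\ref{thm:main}. Section~\ref{sec:prelim} contains the geometry, Section~\ref{sec:free} the transfer matrix estimates, Section~\ref{sec:glue} the bound for ordered regions and Section~\ref{sec:peierls} the contour argument. Part II proves Theorem~\ref{thm:sine}, and Part III lists open questions.

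\part{Symmetry breaking}

\section{Preliminaries}\label{sec:prelim}

From now on $D$ is an entry of Table~\ref{tab}. The constants $C,c>0$ depend only on $D$ and may change from line to line. Every entry satisfies
\begin{equation}\label{eq:facts}
\begin{gathered}
D^2\ge29,\quad m\ge4,\quad mn<0.97D^2,\quad n/|\ee|\le0.92D,\quad n<m|\ee|^2,\\
(m-1)|\ee|<D,\quad (m+1)|\ee|<\sqrt2D,\quad m^2+(m-1)^2<D^2\ \text{ if }|\ee|^2=2 .
\end{gathered}
\end{equation}

\subsection{The M-triangles}

Call a triangle \textbf{short} if its sides lie in $[D,\sqrt2D)$. A short triangle is acute, and each point of its closed circumdisk is at distance less than $D$ from a vertex. Hence a short triangle formed by particles belongs to every Delaunay triangulation of the configuration.

The $\ell$-triangles are short, so $S\le mn<D^2$. A non-obtuse triangle with sides at least $D$, one of them of length $a$, has area at least $\frac12aD\sin45^\circ$. Therefore all M-triangles are short.

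\begin{lem}\label{lem:bases}
We have $S=mn$. The M-triangles with a sliding base are the $\ell$-triangles, and only their sides on the rows are sliding bases.
\end{lem}

\begin{proof}
Let $[0,kf]$ be a sliding base, with $f$ primitive. Any lattice point between two apexes is also an apex, so there are M-triangles with apexes $a$ and $a+f$. Put $p=\langle a,f\rangle\ge0$ and $q=|\det(f,a)|$. Then $S=kq$ and $p^2+q^2\ge D^2|f|^2$. Moreover $k=\lceil D/|f|\rceil$, as otherwise $0,(k-1)f,a$ would form a short triangle of smaller area.

Suppose $|f|^2\ge5$. Choose $g\in\Z^2$ pointing toward the base, with $|\det(f,g)|=1$ and $0<\langle g,f\rangle<|f|^2$. Both $\langle g,f\rangle$ and $\langle f-g,f\rangle$ are at least $(|f|^2-1)^{1/2}$. The apex $a+g$ gives a smaller area, so it is closer than $D$ to an end of the base. By symmetry we may assume $|a+g|^2\le|a|^2-1$. Since $\langle a,g\rangle=(p\langle g,f\rangle-q)/|f|^2$, this gives
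\[
p\langle g,f\rangle\le q-|f|^2 .
\]
If $|f|^2\ge10$, then $p<q/3$ and so $S>0.948\,D\,k|f|$. This exceeds $mn$ for every entry (for $D^2=29$ use $k|f|\ge2\sqrt{10}$). If $|f|^2=5$, then $2p\le q-5$ and so $S\ge\lceil D/\sqrt5\rceil(1+2\sqrt{D^2-1})$. This too exceeds $mn$ for every entry.

Thus $f$ is parallel to an axis or to a diagonal. In either case $k$ is known, and $q$ is the least level above the base containing a lattice point at distance at least $D$ from both ends. Direct calculation gives $(k,q)=(m,n)$, with exactly two apexes, when $|f|=|\ee|$. For the other direction it gives $kq\ge S'>mn$. As a sliding base exists, the lemma follows.
\end{proof}

The \textbf{label} of an $\ell$-triangle is $\ell$. The label of any other M-triangle is the lattice coset generated by its vertices. Two M-triangles on opposite sides of a common side are exchanged by the reflection in its midpoint, unless that side is a sliding base. So adjacent triangles of $\omega$ have the same label.

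\subsection{A local energy}

Given $\omega$, go through the cosets of $(2n\Z)^2$ in a fixed order, each time adding all sites of the coset that are at distance at least $D$ from the particles already present. As $2n\ge D$, the result $\omega^*$ is a configuration. Take its Delaunay triangulation, breaking ties by a translation invariant rule. No particle can be added to $\omega^*$, so all circumradii are less than $D+1/\sqrt2<1.132D$. Hence all angles lie in $(26.2^\circ,127.6^\circ)$.

Call a Delaunay triangle \textbf{flat} if it has an angle $\gamma\ge113^\circ$. Its long side has length at least $2D\sin(\gamma/2)>1.667D$. The triangle across this side is its \textbf{partner}. The angle $\gamma'$ of the partner opposite this side lies in $[47.4^\circ,67^\circ]$, by the bound on circumradii and the Delaunay condition. In particular a partner is not flat. A \textbf{group} consists of a partner and all the flat triangles whose partner it is.

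The \textbf{excess} of a triangle is its area minus $S/2$, except that within each group we share the total equally. The next lemma is a version of the Peierls bound of \cite{MSS}, with the constants that we need.

\begin{lem}\label{lem:excess}
All excesses are nonnegative, and each group has total excess above $D^2/4$. A triangle of excess zero is an M-triangle or shares a side longer than $\sqrt2D$ with a triangle of positive excess.
\end{lem}

\begin{proof}
Suppose that two sides $u,v$ of a triangle meet at an angle in $[90^\circ,120^\circ]$. Then $|iu+jv|^2\ge|ij||u||v|$, so the lattice they generate has minimal distance at least $D$. A reduced basis spans a non-obtuse triangle of the same area. Thus every triangle that is not flat has area at least $S/2$.

Next consider a partner. Move its apex along the circumcircle, toward the nearer end of the long side, until it is at distance $D$ from that end. Its height does not increase, and becomes $D\sin(\gamma'+\alpha)$, where $\alpha\in[26.2^\circ,33.6^\circ]$ is the angle subtended by a chord of length $D$. So the partner has area at least $0.959D^2\sin(\gamma/2)$, and a group with one flat triangle has area at least
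\[
D^2\bigl(\tfrac12\sin\gamma+0.959\sin\tfrac\gamma2\bigr)\ge1.25D^2 .
\]
The last inequality follows from concavity by checking $\gamma=113^\circ$ and $127.6^\circ$. If there are two or three flat triangles, the partner has two sides longer than $1.667D$ meeting at an acute angle of at least $46^\circ$ or $60^\circ$, respectively. Flat triangles have area above $0.39D^2$, so the group has area at least $1.77D^2$ or $2.37D^2$. As $S<0.97D^2$, the excess is above $D^2/4$ in all three cases.

Finally, a triangle of excess zero which is not an M-triangle is obtuse, so it has a side longer than $\sqrt2D$. The triangle across this side has an angle in $[45^\circ,128^\circ]$ adjacent to it. Its area is thus above $D^2/2$, and its excess is positive.
\end{proof}

Assign each Delaunay triangle to its lexicographically first vertex, and define the \textbf{energy}
\[
U_x(\omega)=\mathbf 1_{x\in\omega^*\setminus\omega}+\frac1S\sum_{\Delta\text{ assigned to }x}\operatorname{excess}(\Delta),
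\qquad U_V=\sum_{x\in V}U_x .
\]
The functions $U_x$ are nonnegative, bounded, of bounded range and $(2n\Z)^2$-periodic. Their values are multiples of $1/(24S)$. On a large torus $T$ there are twice as many triangles as vertices, so $U_T=|T|/S-|\omega|$. Our model is therefore the one with weights $e^{-\beta U}$.

\subsection{The cheapest defects are gaps}

The triangles of $\omega$ are short, so they are Delaunay triangles of $\omega^*$. A \textbf{defect} is a connected component of the union of the remaining closed Delaunay triangles. The energy vanishes outside the defects. By Lemma~\ref{lem:excess},
\begin{equation}\label{eq:peierls}
\text{each site of a defect is within distance $C$ of a site of that defect with $U_x\ge c$.}
\end{equation}

A \textbf{gap} is a defect surrounded by $\ell$-triangles and made of two isosceles triangles with common base $(m+1)\ee$ on a row of $\ell$ and apexes on the adjacent rows. Its energy is $n/S=1/m$.

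\begin{lem}\label{lem:gap}
A bounded defect which surrounds no other defect is a gap or has energy greater than $1/m$.
\end{lem}

\begin{proof}
Let $\Gamma$ be such a defect with energy at most $1/m$. It contains no added particle, so none of its triangles is an M-triangle. Its total excess is positive and at most $n<D^2/4$. In particular it contains no group.

Let $\hat\Gamma$ be $\Gamma$ with its holes filled. Walking around $\hat\Gamma$ shows that the triangles touching it from outside have a common label. If this were a coset, then the area of $\hat\Gamma$, and hence the excess of $\Gamma$, would be a multiple of $S/2>n$. So it is a row system $\ell$, and the edges of $\partial\hat\Gamma$ are sides of $\ell$-triangles. Translate so that the maximum of $Y$ on $\hat\Gamma$ is $0$.

\emph{Case 1: no boundary edge lies on $Y=0$.} At a vertex $P$ on this line, a sector of $\hat\Gamma$ is bounded by edges $PG,PG'$ with $Y(G)=Y(G')=-n$. As $|G-G'|\ge D$, we have $|X(G)-X(G')|\in\{m,m+1\}$. The triangle $PGG'$ is short, so it is a triangle of $\Gamma$. It is not an M-triangle, so it has base $(m+1)\ee$, is isosceles, and has excess $n/2$.

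\emph{Case 2: some boundary edge $PP'$ lies on $Y=0$.} Say $X(P)=0$ and $X(P')=m$. Let $PP'A$ be the triangle of $\Gamma$ on this edge and let $d=-Y(A)$. If $d\le n$, this triangle must be obtuse at $P$ or $P'$. The sine of that angle is then at most $0.92$, making the triangle flat. So $d\ge n+1$, and the excess is $m(d-n)/2$.

We claim that the triangles on such edges have total excess above $n/2$. As $n<m|\ee|^2$, this can fail only if $|\ee|^2=2$, the edge $PP'$ is unique, and $d=n+1$. In that situation the sectors at $P$ and $P'$ are closed by boundary edges $PG$ and $P'G'$, where
\[
Y(G)=Y(G')=-n,\qquad X(G)\ge-\tfrac{m+1}2,\qquad X(G')\le m+\tfrac{m+1}2 .
\]
By the last inequality of \eqref{eq:facts}, particles whose $Y$ differ by $1$ have $X$ differing by at least $m+\frac12$. The edges $PG$ and $P'G'$ do not enter $PP'A$, so $X(A)-X(G)$ and $X(G')-X(A)$ are both at least $m+\frac12$. All four inequalities are thus equalities. The triangles $PGA$ and $P'G'A$ are then short, so they belong to $\Gamma$. Together with $PP'A$ they have excess $(n+2m+1)/2>n$, which is impossible. This proves the claim.

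The same dichotomy holds at the minimum of $Y$. The triangles found there differ from those found at the top, in orientation or in height. As the total excess is at most $n$, Case 1 holds at both ends and any other triangle of $\Gamma$ has excess zero. The two triangles of positive excess are short, so Lemma~\ref{lem:excess} shows that there are no others. Their bases are not boundary edges, so they coincide.
\end{proof}

\textbf{Heights.} Number the rows of $\ell$ by $j\in\Z$. Where the plane is covered by $\ell$-triangles, the particles of row $j$ sit at $X\equiv jm/2+u_j \pmod m$, and $\eta_j=2(u_{j+1}-u_j)\in\{\pm1\}$ is the offset in strip $j$. We call $u$ a \textbf{height path}. Crossing a gap of row $j$ in the direction of increasing $X$ raises $u_j$ by $1$ and changes $(\eta_{j-1},\eta_j)$ from $(-,+)$ to $(+,-)$. Conversely, starting from any height path and raising local minima at well separated values of $X$ gives a configuration whose only defects are gaps.

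\subsection{Partition functions}

Fix a large odd integer $K$ and put $Q=2nK$ and $R=10Q$. Constants $C_K$ may also depend on $K$, and $\lambda$ is always large in terms of $K$.

Let $f_1,f_2$ be orthogonal primitive vectors at $45^\circ$ to $\ee$. The lattice generated by $Qf_1,Qf_2$ divides the plane into half-open squares called \textbf{cells}. A \textbf{region} $V$ is a finite union of cells. We write $|V|$ for its number of sites, $|\partial V|$ for its perimeter, and $\rim V$ for the union of its cells that touch $\partial V$. Side lengths and neighborhoods of regions are measured in the supremum norm of the basis $f_1,f_2$. Tori are quotients $(\Z/t\Z)^2$ with $4mQ$ dividing $t$.

For $F\ge0$ define
\[
Z_V(F)=\sup_\rho\sum_{\omega=\rho\text{ off }V}e^{-\beta U_V(\omega)}F(\omega),
\qquad s=\lim_{|T|\to\infty}\frac1{|T|}\log\sum_{\omega\text{ on }T}e^{-\beta U_T(\omega)} .
\]
Thus $s+\beta/S$ is the usual pressure. We use two standard facts.

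First, let $V$ be partitioned into regions $V_i$, and let $F_i\ge0$ depend only on the sites within distance $2R$ of $V_i$. Fixing $\omega$ near the boundaries gives
\begin{equation}\label{eq:submult}
Z_V\Bigl(\prod_iF_i\Bigr)\le\prod_ie^{C_K|\partial V_i|}Z_{V_i}(F_i).
\end{equation}
Second, boundary conditions on a square $B$ can be changed by deleting the particles near $\partial B$. So for every Gibbs measure $\mu$ and $F\ge0$,
\begin{equation}\label{eq:gibbs}
\mu(F)\le Z_B(F)\,e^{-s|B|+o(|B|)}\qquad\text{as }|B|\to\infty,
\end{equation}
with an error that does not depend on $F$.

\section{The free energy}\label{sec:free}

\subsection{A lower bound}

\begin{prop}\label{prop:lower}
$s\ge(1-o(1))\,\eps/(\pi S)$ as $\lambda\to\infty$.
\end{prop}

\begin{proof}
Let $r=2\lceil\beta^2\rceil$ and consider height paths of period $r$. Their offsets have $r/2$ pluses, at positions $x_i$ on a ring of length $r$. Raising a local minimum moves one plus by one step in a fixed direction. The matrix of these moves has the positive eigenvector $\prod_{i<j}|\sin(\pi(x_i-x_j)/r)|$, with eigenvalue $\gamma=1/\sin(\pi/r)\ge r/\pi$, as one sees by writing the product as a Vandermonde determinant. Hence there are at least $\gamma^g$ sequences of $g$ moves.

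Divide an $X$-interval of length $mt$ into $t$ equal pieces. Perform $g=\lfloor\eps\gamma t\rfloor$ moves, in pieces at least $10$ apart. As $t\to\infty$ and then $\lambda\to\infty$, the total weight is at least
\[
\eps^g\gamma^g\binom{t-10g}{g}\ge\exp\bigl((1-o(1))\,\eps rt/\pi\bigr).
\]
Each of these configurations has a row with at most $\eps t$ gaps, which we translate to be row $0$. There are at most $e^{C\beta\eps t}$ such rows. Since $\beta=o(r)$, some subfamily with a common row $0$ satisfies the same lower bound.

Members of this subfamily, restricted to rows $0,\dots,r$, can be stacked independently, and each takes up $rtS$ sites. Cutting the rows at the ends of the interval has a cost which is negligible as $t\to\infty$.
\end{proof}

\subsection{An upper bound}

For each $\ell$, divide the strips into \textbf{bundles} of $K$ consecutive strips. A bundle contains $K$ rows, with $K-1$ inner strips between them. Cut each bundle into \textbf{windows} $\{im\le X<(i+1)m\}$, each having $KS$ sites.

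A site $x$ is \textbf{$\ell$-clear} if the disk of radius $R$ about it is covered by $\ell$-triangles of $\omega$, and \textbf{clear} if this holds for some $\ell$. In that case let $\eta(x)\in\{\pm1\}^{K-1}$ list the offsets near $x$ in the inner strips of its bundle. With $\sigma(\eta)=K^{-1}\sum_i\eta_i$, define
\[
b_\ell(x)=\begin{cases}|\sigma(\eta(x))|&\text{if $x$ is $\ell$-clear,}\\1&\text{otherwise,}\end{cases}
\qquad b(x)=\min_\ell b_\ell(x).
\]
A gap is \textbf{isolated} if no other defect is within distance $R$ of it. A site is \textbf{irregular} if it lies in a defect that is not an isolated gap. All these notions are local and are preserved by the translations of the cell lattice.

Let $H_0$ be the symmetric matrix indexed by $\{\pm1\}^{K-1}$ with entry $\frac12$ between sequences that differ by exchanging two adjacent unequal signs, and $0$ elsewhere. For $W:\{\pm1\}^{K-1}\to[-K,K]$, regarded as a diagonal matrix, let $\kappa(W)$ be the maximum of $K/\pi$ and the top eigenvalue of $H_0+W$. Set $g_W(x)=W(\eta(x))/K$ if $x$ is clear, and $g_W(x)=1/\pi$ otherwise.

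\begin{prop}\label{prop:upper}
There is $\theta>0$, depending only on $D$, such that for every region $V$ and every $W$,
\[
Z_V\Bigl(\exp\Bigl(\theta\beta|J|+\frac\eps S\sum_{x\in V}g_W(x)\Bigr)\Bigr)
\le\exp\Bigl(\frac\eps S\,\frac{\kappa(W)+2}K\,|V|+C_K|\partial V|\Bigr),
\]
where $J$ is the set of irregular sites in $V\setminus\rim V$.
\end{prop}

\begin{proof}
\emph{The irregular sites.} Split $J$ into clusters by linking sites at distance at most $20R$. Call a cluster interior if its distance from $\partial V$ exceeds $20R$. An interior cluster has energy above $1/m$. Otherwise its defects have diameter at most $C$, by \eqref{eq:peierls}, so any defect they surround is in the cluster. Lemma~\ref{lem:gap}, applied to an innermost defect, then shows that the cluster is a single gap. That gap would be isolated, a contradiction.

Energies are multiples of $1/(24S)$. With \eqref{eq:peierls} it follows that, for a suitable $\theta$, the irregular sites of $V$ carry energy at least
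\begin{equation}\label{eq:irr}
2\theta|J|+\iota(J)/m,
\end{equation}
where $\iota(J)$ is the number of interior clusters.

Put $\xi=|J|+|\partial V|$, and let $\mathcal N$ be the set of sites within distance $5R$ of $J\cup\partial V$. Fix $J$ and $\omega\cap\mathcal N$; given $J$ there are at most $e^{C_K\xi}$ choices. Labels are constant along paths that avoid irregular defects, so this fixes the label throughout $V\setminus\mathcal N$. Where the label is a coset, $\omega$ is determined and $g_W=1/\pi\le\kappa(W)/K$.

\emph{The isolated gaps.} Call a window of $\ell$ free if it lies in $V$ at distance more than $3R$ from $J\cup\partial V$ and the label there is $\ell$. The free windows are disjoint and cover the rest of $V\setminus\mathcal N$. They form at most $C_K\xi$ maximal runs along bundles, each starting inside $\mathcal N$.

Attribute each gap to the window containing the first particle of its base. A free window receives at most one gap. Given the earlier windows of the run, the gap has at most one possible position on each row. It acts on $\eta$ by an exchange $(-,+)\to(+,-)$ or, if it lies on the first or last row of the bundle, by flipping the first or last sign in a fixed direction. Let $H$ be the $0$--$1$ matrix of these moves. The symmetric part of $H$ differs from $H_0$ by a matrix of norm at most $1$.

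A free window with no gap within distance $R$ contributes $\eps W(\eta)$ to the exponent. The correction for the other free windows is at most $C_K\eps$ per gap. So a run of $t$ windows contributes at most $C_K\|\mathsf T\|^t$, where $\mathsf T=e^{\eps W}(I+\eps e^{C_K\eps}H)$. Expanding $\mathsf T^*\mathsf T$ gives
\[
\|\mathsf T\|\le\exp\bigl(\eps(\kappa(W)+1)+C_K\eps^2\bigr).
\]

\emph{Summation.} By \eqref{eq:irr}, the left side of the proposition is at most
\[
\exp\Bigl(\frac\eps S\,\frac{\kappa(W)+3/2}K\,|V|+C_K|\partial V|\Bigr)\sum_J(C_K\lambda^{-\theta})^{|J|}\eps^{\iota(J)} .
\]
At most $C_K^j$ clusters of size $j$ contain a given site. The last sum is therefore at most $\exp(C_K\lambda^{-\theta}\eps|V|+C_K|\partial V|)$, which suffices for large $\lambda$.
\end{proof}

Define
\[
\Psi(x)=\theta\beta\,\mathbf 1_{x\text{ irregular}}+\frac{\eps}{\pi S}\,b(x)^2 .
\]

\begin{cor}\label{cor:upper}
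We have $s=(1+o(1))\eps/(\pi S)$ as $\lambda\to\infty$. For every region $V$,
\[
Z_V\Bigl(\exp\sum_{x\in V\setminus\rim V}\Psi(x)\Bigr)\le\exp\bigl(s|V|+C\eps|V|/K+C_K|\partial V|\bigr).
\]
\end{cor}

\begin{proof}
By the Jordan--Wigner transformation \cite{LSM}, the eigenvalues of $H_0$ on sequences with $p$ pluses are the sums of $p$ distinct numbers $\cos(\pi r/K)$, $1\le r<K$. The largest is at most
\[
\frac K\pi\sin\frac{\pi p}K\le\frac K\pi\cos\frac{\pi\sigma}2+1\le\frac K\pi(1-\sigma^2)+1 .
\]
So $W=K\sigma^2/\pi$ has $\kappa(W)\le K/\pi+1$ and $g_W=b^2/\pi$. Propositions~\ref{prop:lower} and~\ref{prop:upper} give the second assertion. Proposition~\ref{prop:upper} and \eqref{eq:gibbs} give $s\le(1+C/K)\eps/(\pi S)$. As $K$ is arbitrary, the first assertion follows.
\end{proof}

\section{Ordered regions have no excess free energy}\label{sec:glue}

Fix a small $\delta>0$ and take $K\ge\delta^{-3}$. Let $w$ and $L$ be the least multiples of $Q$ with
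\[
w\ge1/\eps,\qquad L\ge\beta/(\delta^2\eps).
\]
A region is \textbf{fat} if its sides have length at least $L/4$ and non-adjacent sides are at least $L/4$ apart. Fix a row system $\ell$ and write
\[
y_V(\omega)=\frac1Q\sum_{x\in\rim V}b_\ell(x).
\]
The goal of the section is the following bound. Its error is proportional to the perimeter.

\begin{prop}\label{prop:ordered}
Let $V$ be fat, let $y\ge0$, and let $\mathcal A$ be the event that $\sum_{x\in V}b_\ell(x)\le8\delta|V|$ and $y_V\le y$. Then
\[
Z_V(\mathbf 1_{\mathcal A})\le\exp\bigl(s|V|+C\beta(\delta|\partial V|+y)\bigr).
\]
\end{prop}

\subsection{Gluing}

Embed $V$ in a large torus $T$, and let $V^+$ be its $2w$-neighborhood.

\begin{lem}\label{lem:glue}
Let $\omega,\omega'$ be configurations on $T$. The configurations that agree with $\omega$ on $V$ and with $\omega'$ off $V^+$ have total weight $\sum e^{-\beta U_T}$ at least
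\[
\exp\Bigl(-\beta U_V(\omega)-\beta U_{T\setminus V^+}(\omega')-C\beta\bigl(\delta|\partial V|+y_V(\omega)+y_{V^+}(\omega')\bigr)\Bigr).
\]
\end{lem}

\begin{proof}
Let $z$ be a height path which alternately rises through $K$ bundles and falls through $K$ bundles. Fill $V^+\setminus V$ with the corresponding configuration. We modify this filling within distance $w$ of each side of $\partial V$ so that it nearly matches $\omega$. The sides of $\partial V^+$ are treated in the same way, using $\omega'$.

Take a side of $\partial V$, and recall that the rows cross it at $45^\circ$. Suppose that $X$ increases on leaving $V$; otherwise exchange the roles of the minima and maxima of $z$. Consider a stretch of $2K$ bundles between consecutive minima $j_0<j_1$ of $z$, crossing the side at distance more than $10w$ from its ends. Let $a_i$ be the minimum of $b_\ell$ over the sites where the $i$th bundle crosses the rim. If $a_i<1$, then near the crossing $\omega$ consists of $\ell$-triangles, and the offsets in the bundle sum to $\pm a_iK$.

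A height path can reach any prescribed residue modulo $m$ in $m$ steps. So we may choose a height path $u$ with $u_{j_0}=z_{j_0}$ which matches $\omega$ on all but the first $m$ rows of each bundle with $a_i<1$. It satisfies
\[
|u_j-z_{j_0}|\le\Delta:=CK\Bigl(1+\sum_ia_i\Bigr),\qquad j_0\le j\le j_1 .
\]
Let $v_j$ be the point of $[2z_{j_0}-z_j,\,z_j]$ nearest to $u_j$. Then $v$ is a height path, $v\le z$, and $v=z$ at $j_0$ and $j_1$. Also $v=u$ except within $2\Delta$ rows of the ends. So $v$ fails to match $\omega$ on at most $C\Delta$ rows.

We can pass from $v$ to $z$ by raising local minima at most $K^4$ times: always raise a lowest point among those below $z$. Fix such a sequence of moves. Let the filling of the stretch start with $v$ at the side, and reach $z$ through these moves within distance $w$. Allot to the moves successive, well separated $X$-intervals, each offering at least $w/C_K$ positions. As $\eps w\ge1$, the resulting gaps have total weight at least $1/C_K$. Rows $j_0$ and $j_1$ are unchanged, so the stretches can be modified independently.

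Finally delete the particles of the filling that are too close to $\omega\cap V$ or to $\omega'\setminus V^+$. Apart from the gaps, energy is created only near the points of $\partial V\cup\partial V^+$ where the filling does not match. This costs at most $C\Delta$ per stretch and $Cw$ per corner. There are at most $C|\partial V|/K^2$ stretches and $C|\partial V|/L$ corners. Each crossing contains at least $cKQ$ sites of the rim, so $K\sum a_i\le C(y_V(\omega)+y_{V^+}(\omega'))$, with the sum over all stretches. Since $1/K$, $w/L$ and $(\log C_K)/\beta$ are at most $\delta$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ordered}}

For $h\ge0$ let $\Phi_x=\beta U_x+hb_\ell(x)$. Let $\nu_h$ be the measure on configurations on $T$ proportional to $e^{-\Phi_T}$, and let $F(h)$ be the logarithm of its partition function. A configuration with alternating offsets has $U=b_\ell=0$, because $K$ is odd. Hence $F\ge0$, and the mean of $b_\ell$ over $T$ under $\nu_h$ tends to $0$ as $h\to\infty$.

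Choose the least $h\ge0$ for which this mean is at most $8\delta$. If $h>0$ then $F'(h)=-8\delta|T|$, so in either case convexity gives
\begin{equation}\label{eq:field}
F(h)+8\delta h|T|\le F(0).
\end{equation}
In particular $h\le C\eps/\delta$ for large $T$, by Corollary~\ref{cor:upper}.

Sample $\omega'$ from $\nu_h$, and let $\zeta$ be its restriction to $T\setminus V^+$. Let $G(\zeta)$ be the sum of $e^{-\Phi_T}$ over all extensions of $\zeta$. Writing $\mathsf H$ for Shannon entropy, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
F(h)\ge\mathsf H(\zeta)+\nu_h(\log G(\zeta)).
\end{equation}

Apply Lemma~\ref{lem:glue} to $\omega'$ and to each $\omega\in\mathcal A$ counted by $Z_V(\mathbf 1_{\mathcal A})$. Gluing changes $b_\ell$ on at most $Cw|\partial V|$ sites, and $hw\le C/\delta\le\delta\beta$. Thus
\[
\log G(\zeta)\ge\log Z_V(\mathbf 1_{\mathcal A})-8\delta h|V|-\Phi_{T\setminus V^+}(\omega')-C\beta\bigl(\delta|\partial V|+y+y_{V^+}(\omega')\bigr).
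\]

Put $\alpha=|V^+|/|T|$. The measure $\nu_h$ is invariant under the cell lattice, so
\[
\nu_h(y_{V^+})\le C\delta|\partial V|,\qquad \nu_h(\Phi_{T\setminus V^+})=(1-\alpha)\nu_h(\Phi_T).
\]
Each cell lies in a fraction $1-\alpha$ of the translates of $T\setminus V^+$, so Shearer's inequality \cite{CGFS} gives $\mathsf H(\zeta)\ge(1-\alpha)\mathsf H(\omega')$. Substitute these into \eqref{eq:jensen} and use $F(h)=\mathsf H(\omega')-\nu_h(\Phi_T)$ to obtain
\[
\log Z_V(\mathbf 1_{\mathcal A})\le\alpha F(h)+8\delta h|V|+C\beta(\delta|\partial V|+y).
\]
By \eqref{eq:field}, the first two terms sum to at most $\alpha F(0)$. As $T$ grows, this tends to $s|V^+|\le s|V|+C|\partial V|$. \qed

\section{Large contours are rare}\label{sec:peierls}

\subsection{Contours}

Group the cells into squares of side $L$, called \textbf{blocks}. An \textbf{array} is a square of $3\times3$ blocks. It is \textbf{bad} if the sum of $\Psi$ over it is at least
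\[
\tau:=\delta^{2/3}\beta L .
\]
Consider the segments parallel to a side of an array which cross it, kept at distance $3D$ from its boundary. Call such a segment \textbf{open} if it meets no defect other than isolated gaps.

\begin{lem}\label{lem:array}
In an array that is not bad, all but a fraction $C\delta^{2/3}$ of the segments in each direction are open. The triangles of $\omega$ meeting the open segments lie in one component, whose label is a row system $\ell$. In each of the nine blocks, $b_\ell$ has average at most $\delta$, and the component covers all but a fraction $C\delta$ of the area.
\end{lem}

\begin{proof}
The array has at most $C\delta^{2/3}L$ irregular sites, which gives the first claim. The open segments form a connected grid. An isolated gap is surrounded by a chain of adjacent triangles, so the grid meets a single component. The grid misses at most $C\delta^{4/3}L^2$ sites of the array.

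Also $\sum b^2\le C\tau/\eps\le C\delta^{8/3}L^2$, so $\sum b\le C\delta^{4/3}L^2$ by Cauchy--Schwarz. Hence all but $C\delta^{4/3}L^2$ sites are clear and lie on the grid. The label is therefore a row system $\ell$, and $b_\ell=b$ on the grid. The remaining claims follow for small $\delta$.
\end{proof}

A \textbf{contour} is a connected component of the union of the closed bad arrays. Sizes and diameters of contours are counted in blocks. A block in no contour is \textbf{correct}. It inherits a component and a label from the array centered at it. Correct blocks that touch have the same component and label, since their grids intersect. We also use the fact that the blocks touching a bounded contour from outside form a connected set \cite{Tim}.

\begin{prop}\label{prop:contours}
Let $\mu$ be a Gibbs measure, let $k\ge1$, and let $B$ be a square of $N$ blocks. As $N\to\infty$, the expected number of blocks of $B$ in contours of diameter at least $k$ is at most $Ne^{-c\tau k}+o(N)$.
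\end{prop}

\begin{proof}
In this proof, add to the bad arrays all blocks outside $B$ or within four blocks of $\partial B$, so that there is one unbounded contour. Call a union $\Xi$ of contours \textbf{admissible} if it contains the unbounded contour and, with each contour, all those surrounding it. Let $|\Xi|$ count its blocks in $B$. The \textbf{external} contours are the outermost ones not in $\Xi$.

Remove the filled external contours from a component of the complement of $\Xi$. What remains is a connected set of correct blocks, so it has a label. Let $\Lambda_\ell$ be the union of the components with label $\ell$. Call $\Xi$ \textbf{balanced} if for each $\ell$ the filled external contours occupy at most a fraction $\delta$ of $\Lambda_\ell$. We always regard $\Xi$ as given together with the labels.

\emph{Step 1: the cost of a balanced set.} We claim that for each fixed $\Xi$,
\begin{equation}\label{eq:balanced}
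Z_B(\mathbf 1_{\Xi\text{ is admissible and balanced}})\le\exp\bigl(s|B|-\tau|\Xi|/100+o(N)\bigr),
\end{equation}
with an error that does not depend on $\Xi$.

For a multiple $t$ of $Q$ in $[L/8,L/4]$, let $V_\ell$ be $\Lambda_\ell$ with the $t$-neighborhood of $\Xi$ removed. This region is fat, has perimeter at most $CL|\Xi|$, and contains at least a quarter of $\Lambda_\ell$. On the event in \eqref{eq:balanced}, Lemma~\ref{lem:array} shows that $b_\ell$ has average at most $2\delta$ on $\Lambda_\ell$, hence at most $8\delta$ on $V_\ell$. The rims for different $t$ are disjoint and lie in correct blocks of label $\ell$ that touch $\Xi$. So for some $t$ we have $y_{V_\ell}\le C\delta L|\Xi|$ for all $\ell$.

The remainder $V_0=B\setminus\bigcup_\ell V_\ell$ has at most $CL^2|\Xi|$ sites. Each block of $\Xi$, apart from $O(\sqrt N)$ of them, lies in a bad array contained in $V_0\setminus\rim V_0$. So the sum of $\Psi$ over this set is at least $\tau|\Xi|/81-o(N)$.

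Now sum over $t$ and use \eqref{eq:submult}, with Proposition~\ref{prop:ordered} in each $V_\ell$ and Corollary~\ref{cor:upper} in $V_0$. The logarithm of the left side of \eqref{eq:balanced} is at most
\[
s|B|+\bigl(-\tau/81+C\delta\beta L+C\eps L^2/K+C_KL\bigr)|\Xi|+o(N).
\]
The three positive terms in the bracket are at most $C\delta\beta L=C\delta^{1/3}\tau$. This proves \eqref{eq:balanced} for small $\delta$.

\emph{Step 2: balancing.} Let $\Xi_0$ be the union of the unbounded contour and all contours of diameter at least $k$. It is admissible. We enlarge it in rounds until it is balanced.

Suppose that the current set is not balanced, and let $N_\ell$ be the number of blocks of $\Lambda_\ell$. For some $\ell$ and $j$, the external contours of size $j$ in $\Lambda_\ell$, when filled, occupy more than $\delta N_\ell/(2j^2)$ blocks. Each occupies at most $j^2$ blocks, so their number $p$ is at least $\delta N_\ell/(2j^4)$. Add all of them. The new set is admissible.

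Given the current set and $\ell,j,p$, the number of possible outcomes of the round, new labels included, is at most
\[
\binom{N_\ell}{p}C^{jp}\le(Cj^4/\delta)^pC^{jp}\le(C/\delta)^{jp}.
\]
Give each added block the weight $e^{-\tau/100}$. For large $\lambda$ the outcomes of one round have total weight at most $\frac12$, so all sequences of rounds have total weight at most $2$. By \eqref{eq:balanced}, for each fixed $\Xi$,
\[
Z_B(\mathbf 1_{\Xi_0=\Xi})\le2\exp\bigl(s|B|-\tau|\Xi|/100+o(N)\bigr).
\]

\emph{Step 3: summation.} The set $\Xi_0\cap B$ consists of one connected set containing a corner of $B$ and of connected sets with at least $k$ blocks each. There are at most $C^{|\Xi_0|}$ choices of labels. So \eqref{eq:gibbs} gives
\[
\mu\bigl(e^{\tau|\Xi_0|/200}\bigr)\le e^{o(N)}\sum_\Xi\bigl(Ce^{-\tau/200}\bigr)^{|\Xi|}\le\exp\bigl(Ne^{-c\tau k}+o(N)\bigr).
\]
Jensen's inequality completes the proof.
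\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\delta$ small, then $K$, and then $\lambda_0$, as required above. Let $\mu$ be a periodic Gibbs measure and let $\bar\mu$ be the average of its finitely many translates. By Proposition~\ref{prop:contours}, a given block lies in a contour of diameter at least $k$ with $\bar\mu$-probability at most $e^{-c\tau k}$. Hence all contours are almost surely bounded. The expected number of filled contours containing a given block is at most
\begin{equation}\label{eq:surround}
\sum_{k\ge1}Ck^2e^{-c\tau k}\le Ce^{-c\tau}.
\end{equation}

Almost surely, then, the blocks outside all filled contours form a connected set of correct blocks containing a circuit around every bounded set. They share a row system $\ell$ and a component of $\ell$-triangles. Following open segments along these circuits shows that the component surrounds every bounded set. It is therefore the only infinite component.

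Let $O_\ell$ be the event that $\omega$ is $\ell$-ordered. We have shown that these disjoint events have total probability $1$ under $\bar\mu$, and so under $\mu$. Conditioning a periodic Gibbs measure on an event invariant under a subgroup of finite index yields a periodic Gibbs measure \cite[Chapter 14]{Geo}. Conditioning on the events $O_\ell$ proves item 2.

For item 1, let $\mu$ be a subsequential limit of the measures on square tori. It is invariant under translations and under rotation by $90^\circ$. These act transitively on the row systems, so $\mu(O_\ell)=1/(2n)$. The measures $\mu(\,\cdot\mid O_\ell)$ have the stated properties. \qed

\part{Statistics of the rows}

\section{Density and the sine process}

We now prove Theorem~\ref{thm:sine}.

\begin{proof}[Proof of items 1 and 2]
By Lemma~\ref{lem:array} and \eqref{eq:surround}, the infinite component misses a fraction at most $C\delta+Ce^{-c\tau}$ of the plane. Since $\delta$ may be arbitrarily small, item 1 follows.

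The density of a periodic Gibbs measure lies between the one-sided derivatives of the convex function $\beta\mapsto\beta/S+s(\beta)$. By Corollary~\ref{cor:upper}, $s(\beta+t)/\eps\to e^{-t/m}/(\pi S)$ for each fixed $t$. Convergence of convex functions to a differentiable limit implies convergence of the derivatives. This gives item 2.
\end{proof}

For item 3, fix $A$, let $d_A=\det[k(i-i')]_{i,i'\in A}$, and put
\[
F(\eta)=\sum_{j:\,A+j\subset[1,K-1]}\bigl(\mathbf 1_{\eta=+1\text{ on }A+j}-d_A\bigr).
\]

\begin{lem}\label{lem:wick}
For $|t|\le1$ we have $\kappa(tF)/K\le1/\pi+C_A|t|^{4/3}+o(1)$ as $K\to\infty$.
\end{lem}

\begin{proof}
In terms of the Jordan--Wigner fermions $c_i$, we have $\mathbf 1_{\eta_i=+1}=c_i^*c_i$ and $H_0=\sum_r\cos(\pi r/K)a_r^*a_r$, where $a_r=\sqrt{2/K}\sum_i\sin(\pi ri/K)c_i$. Let $\tilde a_r=a_r^*$ for $r<K/2$ and $\tilde a_r=a_r$ for $r>K/2$. Then
\[
H_0\le K/\pi-\sum_r|\cos(\pi r/K)|\,\tilde a_r^*\tilde a_r .
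\]
For a unit vector $\psi$ define $\rho$ by $\rho K=\sum_r\|\tilde a_r\psi\|^2$. Each term of this sum is at most $1$, so $\langle\psi,H_0\psi\rangle\le K/\pi-c\rho^2K$.

Write $c_i=p_i+q_i^*$, where $p_i,q_i$ are linear combinations of the $\tilde a_r$. Then $\sum_i(\|p_i\psi\|^2+\|q_i\psi\|^2)=\rho K$. By Wick's theorem, $\prod_{i\in A+j}c_i^*c_i$ is its expectation in the vacuum of the $\tilde a_r$, plus at most $C_A$ non-constant normally ordered monomials with bounded coefficients. Each monomial ends with some $p_i$ or $q_i$, $i\in A+j$, or begins with the adjoint of one. By Cauchy--Schwarz, the monomials contribute at most $C_A\sqrt\rho\,K$ to $|\langle\psi,F\psi\rangle|$.

The vacuum expectation is the determinant on $A+j$ of the kernel
\[
\frac2K\sum_{r<K/2}\sin\frac{\pi ri}K\,\sin\frac{\pi ri'}K .
\]
This kernel tends to $k(i-i')$ as the distance of $A+j$ from the ends of $[1,K-1]$ grows. Therefore
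\[
\langle\psi,(H_0+tF)\psi\rangle\le K\bigl(1/\pi+C_A|t|\sqrt\rho-c\rho^2+o(1)\bigr).
\]
Maximizing over $\rho$ proves the lemma.
\end{proof}

\begin{proof}[Proof of item 3]
Let $\bar g_W$ be the spatial average of the expectation of $g_W$ under a periodic $\ell$-ordered Gibbs measure. Proposition~\ref{prop:upper}, \eqref{eq:gibbs} and Jensen's inequality give
\[
\bar g_W\le\frac{\kappa(W)+2}K-\frac{Ss}\eps .
\]
Take $W=tF$. By Lemma~\ref{lem:wick} and Corollary~\ref{cor:upper}, $\bar g_{tF}\le C_A|t|^{4/3}+o(1)$, where now $o(1)$ refers to the limit $\lambda\to\infty$ followed by $K\to\infty$.

The case $t=0$ shows that the sites which are not clear have density $o(1)$. By item 1, the same holds for the sites which are not $\ell$-clear. In a window containing an $\ell$-clear site $x$, the fraction of sites counted by $p_A$ is $d_A+F(\eta(x))/K+O(1/K)$. Hence $\bar g_{tF}=t(p_A-d_A)+o(1)$. Using both signs of $t$ gives $|p_A-d_A|\le C_A|t|^{1/3}+o(1)$, and we let $t\to0$.
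\end{proof}

\part{Concluding remarks}

\section{Discussion and open questions}\label{sec:open}

\textbf{The remaining diameters.} Our argument does not cover $D^2=8,9,18,20$. There an M-triangle can have two sliding bases, so rows of different directions can meet without an energy cost proportional to the length of the interface. The gluing error of Lemma~\ref{lem:glue} is then too large.

\textbf{Correlations at fixed fugacity.} We expect that there is exactly one periodic $\ell$-ordered measure for each $\ell$. Theorem~\ref{thm:sine} rules out exponential decay of correlations uniformly in $\lambda$, but it does not determine the decay at a fixed $\lambda$. The heights are defined only modulo $m$, so they admit dislocations. The physical criterion of \cite{Cop} predicts that these are bound in pairs when $m^2>8$, which holds throughout Table~\ref{tab}. We therefore conjecture that the ordered measures are floating solids, with power-law correlations for all large $\lambda$.

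\end{document}
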